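\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{exam}[theo]{Example}
\newtheorem{defi}[theo]{Definition}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cb}{\mathcal{B}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\cn}{\mathcal{N}}
\newcommand{\sm}{\setminus}
\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}

\title{Cuts of finite order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dunwoody and Kr\"on showed that the smallest vertex cuts separating ends or inseparable sets of a graph give rise to a structure tree on which the automorphism group acts. We prove this for every integer-valued connectivity function, on a set of any cardinality, that satisfies a chain condition. No finiteness of crossing numbers is assumed, and the construction can be iterated to treat cuts of all finite orders. The chain condition holds for vertex cuts. We show that it also holds for every infinite matroid, and for cuts of finite rank in every graph without an infinite half-graph. For classes of graphs defined by forbidden finite induced subgraphs, the exclusion of half-graphs is necessary as well as sufficient.
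\end{abstract}

\maketitle

\section{Introduction}

A \emph{connectivity function} on a set $V$ gives each subset $A$ an order $f(A)\in\{0,1,\dots,\infty\}$, in such a way that $f$ is symmetric and submodular and does not jump up at the union of a chain. There are three basic examples.

\begin{exam}\label{ex:vertex}
Let $V$ be the edge set of a graph, or any other family of sets of vertices. For $A\subset V$ let $\partial A$ consist of the vertices that belong both to a member of $A$ and to a member of $V\sm A$, and put $f(A)=|\partial A|$. Sets of finite order describe the ways of disconnecting the graph by removing finitely many vertices.
\end{exam}

\begin{exam}\label{ex:matroid}
Let $V$ be the ground set of a matroid $M$, finite or infinite, in the sense of \cite{BDKPW}. Take a base of $M|A$ and a base of $M|(V\sm A)$. Let $f(A)$ be the number of elements that must be deleted from their union to leave a base of $M$. Bruhn and Wollan \cite[Sections 4 and 5]{BW} showed that this is a well-defined connectivity function.
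\end{exam}

\begin{exam}\label{ex:rank}
Let $V$ be the vertex set of a graph. The \emph{cut-rank} $f(A)$ is the supremum of the ranks over $\mathbb F_2$ of the finite submatrices of the adjacency matrix with rows in $A$ and columns outside $A$. It is submodular because this is true for finite graphs \cite{OSey}.

A vertex cut has finite rank, but there are many other sets of finite rank. Take a tree in which all degrees are infinite, and join any two vertices at distance at most three. No finite set of vertices disconnects the resulting graph, yet every branch of the tree has rank at most three.
\end{exam}

The main theorem of Dunwoody and Kr\"on \cite[Theorem 8.1]{DK} extracts a $G$-tree from a $G$-invariant system of vertex cuts. Its strong form \cite[Theorem 8.6]{DK} concerns a set $\Omega$ of ends or inseparable sets, and the least number $\kappa$ of vertices that separate two of them. It gives a canonical nested system of cuts separating every pair in $\Omega$ that can be separated by $\kappa$ vertices. Cuts of higher order were treated in \cite{CDHS} for finite graphs. For infinite graphs they were treated by Carmesin, Hamann and Miraftab \cite{CHM}, who replace the single tree by a hierarchy of trees. Such a replacement cannot be avoided \cite[Example 8.8]{DK}.

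For other connectivity functions the role of $\Omega$ is played by tangles or, more generally, profiles. When $V$ is finite, canonical trees were constructed by Diestel, Hundertmark and Lemanczyk \cite{DHL}. When $V$ is infinite, the canonical theorem of Elbracht, Kneip and Teegen \cite{EKT} assumes that crossing numbers are finite. The theorem of Elm and Heine \cite{EH} assumes that the profiles are closed under limits, which fails for ends of finite degree. For infinite matroids, Aigner-Horev, Diestel and Postle \cite{ADP} constructed a canonical tree of $2$-separations, which is the case $f(A)=1$.

In this paper the strong form of the Dunwoody--Kr\"on theorem is extended to all connectivity functions that satisfy a chain condition. We call these functions \emph{discrete}. Our results are summarised as follows.

\medskip
{\it For a discrete connectivity function, any set of principal profiles has a canonical structure tree separating all pairs that can be separated at the least possible order (Theorem~\ref{th:main}). Repeating the construction in the blocks separates every pair by a cut of its own least order (Theorem~\ref{th:all}). The function of Example~\ref{ex:vertex} is discrete. So is the connectivity function of every matroid (Theorem~\ref{th:matroid}), and so is the cut-rank of every graph with no infinite half-graph (Theorem~\ref{th:rank}).}
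\medskip

For vertex cuts this gives back \cite[Theorem 8.6]{DK}; we do not consider the other axiomatic subsystems allowed in \cite{DK}. For matroids it gives structure trees of every order, with no assumption that the matroid be finitary, countable or representable. For cut-rank it applies to the graph of Example~\ref{ex:rank}, since trees are stable in the sense of model theory \cite{PZ}.

The cuts in \cite{DK} are nested only after certain pieces, called slices, have been discarded. In the same way, an edge of our tree may leave some elements on neither side. This happens only to elements that can be pushed to infinity in both directions. Examples~\ref{ex:middle} and~\ref{ex:free} and Theorem~\ref{th:sharp} show that one cannot dispense with this provision, with principality, or with discreteness.

The proof in \cite{DK} rests on the fact that a cut crosses only finitely many others. This is no longer true here, and we proceed differently. We first build a tree from the partitions of $\Omega$ that are crossed by no other, an idea familiar from \cite{CE} and from cactus theorems such as \cite{EP}. Each element of $V$ is then free to move in a subtree, and we place it at the centre of that subtree. This works if $|\Omega|\geq3$. If $|\Omega|=2$ we use a Noetherian topology to find a canonical family of cuts with finite crossing numbers, and apply the counting argument of \cite[Section 5]{DK} to it.

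Two further debts should be recorded. Lemma~\ref{le:skew}(i) is a version of the bound on skew matchings proved for finite sets by Oum and Soko\l owski \cite[Lemma 4.1]{OS}. Theorem~\ref{th:matroid} has forerunners in the result of \cite{ADP} on chains of $2$-separations, and in Elm's theorem \cite{Elm} that matroids have no infinite daisies.

\subsection{Index of definitions}\mbox{}

\medskip
\begin{tabular}{llll}
\ref{de:f} & connectivity function & \ref{de:cross} & uncrossed trace\\
\ref{de:profile} & principal profile & \ref{de:escape} & escaping family, kernel\\
\ref{de:cut} & cut system, trace & \ref{de:tree} & structure tree, middle\\
\ref{de:discrete} & linked pair, discrete\qquad\mbox{} & \ref{de:block} & block
\end{tabular}

\section{Systems of cuts and profiles}

We write $A^c$ for the complement of $A$, and $\subset$ allows equality.

\begin{defi}\label{de:f}
A \emph{connectivity function} is a map $f\colon 2^V\to\{0,1,\dots,\infty\}$ with $f(\emptyset)=0$ and the following properties.
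\begin{itemize}
\item[(F1)] $f(A)=f(A^c)$.
\item[(F2)] $f(A\cap B)+f(A\cup B)\leq f(A)+f(B)$.
\item[(F3)] If $f\leq k$ on a chain of sets, then $f\leq k$ on its union.
\end{itemize}
\end{defi}

A family of sets that is closed under unions of chains is closed under directed unions \cite{Mar}. So (F3) holds for unions of upward directed families, and by (F1) for intersections of downward directed families. From (F1) and (F2) we also get
\begin{equation}\label{eq:posi}
f(A\sm B)+f(B\sm A)\leq f(A)+f(B).
\end{equation}

\begin{defi}\label{de:profile}
Let $k\leq\infty$. A \emph{profile of level $k$} is a rule $\omega$ which, for each set $A$ of finite order at most $k$, selects exactly one of $A$ and $A^c$. We say that $\omega$ \emph{lies in} the selected set. We require the following whenever all the sets mentioned have finite order at most $k$.
\begin{itemize}
\item[(P1)] If $\omega$ lies in $A$ and $A\subset B$, then $\omega$ lies in $B$.
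\item[(P2)] If $\omega$ lies in $A$ and in $B$, then $\omega$ lies in $A\cap B$.
\end{itemize}
The profile is \emph{principal} if it lies in some part of every partition of $V$ for which the orders of all unions of parts are bounded by a finite $j\leq k$. A set $A$ \emph{separates} two profiles if one lies in $A$ and the other lies in $A^c$.
\end{defi}

Equivalently, (P2) says that a profile lying in $A\cup B$ lies in $A$ or in $B$. Tangles are profiles. Each $x\in V$ gives a principal profile, which lies in the sets containing $x$. So does each end of a graph, as we shall see in Section~\ref{se:vertex}.

\begin{defi}\label{de:cut}
Let $\kappa$ be finite. Let $\Omega$ be a set of at least two principal profiles of level $\kappa$, no two of which are separated by a set of order less than $\kappa$. A \emph{cut} is a set that separates two elements of $\Omega$, and the cuts form the \emph{$\Omega$-cut system}. The \emph{trace} of a cut is the set of elements of $\Omega$ that lie in it.
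\end{defi}

Every cut has order exactly $\kappa$.

\begin{lemm}\label{le:corner}
Let $A,B$ be cuts with traces $\alpha,\beta$. If $\alpha\cap\beta\neq\emptyset$ and $\alpha\cup\beta\neq\Omega$, then $A\cap B$ and $A\cup B$ are cuts, with traces $\alpha\cap\beta$ and $\alpha\cup\beta$. If $\alpha\sm\beta$ and $\beta\sm\alpha$ are non-empty, then $A\sm B$ is a cut with trace $\alpha\sm\beta$.
\end{lemm}

\begin{proof}
If $A\cap B$ or $A\cup B$ has order at most $\kappa$, then it separates an element of $\alpha\cap\beta$ from an element outside $\alpha\cup\beta$. So both orders are at least $\kappa$, and by (F2) both equal $\kappa$. The traces are given by (P1) and (P2). For the second statement replace $B$ by $B^c$.
\end{proof}

Principality is used only through the next lemma. We write $Q_J=\bigcup_{i\in J}Q_i$.

\begin{lemm}\label{le:union}
Let $C$ and $Q_i$ $(i\in I)$ be pairwise disjoint sets, let $k$ be finite, and let $\omega$ be a principal profile of level at least $k$. Suppose that, for every finite $J\subset I$, the set $C\cup Q_J$ has order at most $k$ and $\omega$ does not lie in it. Then the same is true of $C\cup Q_I$.
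\end{lemm}

\begin{proof}
The bound on the order is (F3). Choose a finite $J_0$ with $f(Q_{J_0})>k$ if there is one, and otherwise put $J_0=\emptyset$. If $J$ is finite and disjoint from $J_0$, then (\ref{eq:posi}) applied to $C\cup Q_J$ and $C\cup Q_{J_0}$ gives $f(Q_J)+f(Q_{J_0})\leq2k$. So $f(Q_J)\leq k$ in either case, and by (F3) this holds for all $J\subset I\sm J_0$.

The sets $Q_i$ with $i\notin J_0$ and the complement $R$ of their union therefore partition $V$ so that all unions of parts have order at most $k$. By (P1), $\omega$ lies in no $Q_i$. Hence it lies in $R$. It also lies in $(C\cup Q_{J_0})^c$, and so in the intersection of these two sets, which is $(C\cup Q_I)^c$.
\end{proof}

\section{Linked pairs}

\begin{defi}\label{de:discrete}
A pair of sets $A\subset B$ is \emph{linked}, of order $k<\infty$, if $f(A)=f(B)=k$ and $f(C)\geq k$ whenever $A\subset C\subset B$. Let $[A,B]$ be the family of such sets $C$ with $f(C)=k$. For $x,y\in B\sm A$ put $x\leq y$ if every member of $[A,B]$ that contains $y$ contains $x$. Put $x<y$ if $x\leq y$ and $y\not\leq x$.

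We call $f$ \emph{discrete} if no linked pair has an infinite sequence $x_1<x_2<\cdots$.
\end{defi}

The linked pair $(B^c,A^c)$ has the opposite preorder, so discreteness excludes infinite descending sequences as well. By (P1), any two cuts $A\subset B$ of a cut system are linked, and $[A,B]$ consists of cuts.

A \emph{down-set} is a set that contains $\dn y=\{x\mid x\leq y\}$ whenever it contains $y$. For a set $W$, let $\dn W$ be the union of the $\dn y$ with $y\in W$. Up-sets and $\up W$ are defined dually.

\begin{lemm}\label{le:interval}
For a linked pair, $[A,B]$ is closed under arbitrary non-empty unions and intersections. Its members are the sets $A\cup D$, where $D$ is a down-set of $B\sm A$.
\end{lemm}

\begin{proof}
Finite unions and intersections are covered by (F2), and then arbitrary ones by (F3). The intersection of the members containing $y$ is $A\cup\dn y$, and the second statement follows by taking unions.
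\end{proof}

If $A'\subset B'$ are members of $[A,B]$, then they are linked. Their preorder is the restriction of that of $(A,B)$, as one sees from the map $C\mapsto(C\cup A')\cap B'$.

\begin{lemm}\label{le:skew}
Let $(A,B)$ be linked of order $k$, and consider pairs $x_i<y_i$ in $B\sm A$.
\begin{enumerate}
\item[(i)] If $x_1,\dots,x_n$ are pairwise incomparable and $x_j\not<y_i$ for all $i<j$, then $n\leq2k$.
\item[(ii)] If $f$ is discrete, there is no infinite sequence of such pairs with $x_j\not<y_i$ for all $i<j$, and none with $x_j\not<y_i$ for all $i>j$.
\end{enumerate}
\end{lemm}

\begin{proof}
(i) Put $C=A\cup\dn\{x_1,\dots,x_n\}$ and $B_j=C\cup\dn\{y_1,\dots,y_j\}$, with $B_0=C$. Fix $j\geq 1$ and let $Q=\dn x_j\cap\up x_j$. No element of $B_{j-1}$ is strictly above $x_j$, whereas $y_j\in B_j$ is. By Lemma~\ref{le:interval}, $f(B_{j-1}\sm Q)=k$ and $f(B_j\sm Q)\geq k+1$. Applying (F2) to $B_{j-1}\sm Q$ and $B_j\sm C$ gives
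\[
f(B_{j-1}\sm C)+f(B_j\sm Q)\leq k+f(B_j\sm C).
\]
So $f(B_j\sm C)\geq f(B_{j-1}\sm C)+1$, and $n\leq f(B_n\sm C)\leq2k$ by (\ref{eq:posi}).

(ii) In such a sequence no two $x_i$ are equivalent in the preorder. By discreteness and Ramsey's theorem, infinitely many of them are pairwise incomparable. Take $2k+1$ of these, reverse their order if necessary, and apply (i).
\end{proof}

From now until Section~\ref{se:app}, $f$ is discrete. Write $x\ll z$ if $x<y<z$ for some $y$. The next lemma is our substitute for the finiteness of the set of separators between two vertices.

\begin{lemm}\label{le:types}
For a linked pair $(A,B)$ there are only finitely many distinct sets of the form $\{x\mid x\ll z\}$ or $\{z\mid x\ll z\}$. In particular, the lengths of strictly increasing sequences in $B\sm A$ are bounded.
\end{lemm}

\begin{proof}
Give $Z=B\sm A$ the topology generated by the open sets $O^x=\{y\mid y>x\}$ and $O_z=\{y\mid y<z\}$. Every family of sets $O^x$ has a finite subfamily with the same union. For otherwise we could choose $x_n$ and $y_n\in O^{x_n}\sm\bigcup_{m<n}O^{x_m}$ for all $n$, contrary to Lemma~\ref{le:skew}(ii). The same argument applies to the sets $O_z$.

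By Alexander's subbase theorem every subspace of $Z$ is compact, that is, $Z$ is Noetherian. So $Z$ is a finite union of irreducible subspaces $Z_1,\dots,Z_r$. Any two non-empty open subsets of an irreducible space meet. Hence $x\ll z$ if and only if some $Z_i$ meets both $O^x$ and $O_z$, and this proves the first statement. If $x_1<x_2<\dots<x_n$, then the sets $\{x\mid x\ll x_i\}$ with $i$ odd are distinct, which proves the second.
\end{proof}

\begin{lemm}\label{le:pin}
Let $(A,B)$ be linked, and let $\omega$ be a principal profile that lies in $B$ but not in $A$. There is an $x\in B\sm A$ such that $\omega$ lies in $C\in[A,B]$ if and only if $x\in C$.
\end{lemm}

\begin{proof}
Let $Y$ be the down-set of all $y$ such that $\omega$ does not lie in $A\cup\dn y$. Let $Y_n$ consist of the elements of $Y$ that are not the last term of a strictly increasing sequence with $n+1$ terms. Thus $Y_0=\emptyset$, and $Y_n=Y$ for large $n$ by Lemma~\ref{le:types}.

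Suppose that $\omega$ does not lie in $A\cup Y_n$. Let $Q_i$ be the equivalence classes that make up $Y_{n+1}\sm Y_n$. For finite $J$, the set $A\cup Y_n\cup Q_J$ is the union of $A\cup Y_n$ and finitely many sets $A\cup\dn y$ with $y\in Y$. So $\omega$ does not lie in it, by (P2). By Lemma~\ref{le:union}, $\omega$ does not lie in $A\cup Y_{n+1}$.

By induction, $A\cup Y$ is the greatest member of $[A,B]$ in which $\omega$ does not lie. The same argument for $(B^c,A^c)$ gives a least member $E$ of $[A,B]$ in which $\omega$ does lie. Choose $x\in E\sm(A\cup Y)$. If $\omega$ lies in $C$, then $x\in E\subset C$. If $x\in C$, then $C\not\subset A\cup Y$, and so $\omega$ lies in $C$.
\end{proof}

We say that $x$ \emph{represents} $\omega$ in $[A,B]$.

\section{Uncrossed traces}

Fix an $\Omega$-cut system.

\begin{defi}\label{de:cross}
Two traces $\alpha,\beta$ \emph{cross} if $\alpha\cap\beta$, $\alpha\sm\beta$, $\beta\sm\alpha$ and $\Omega\sm(\alpha\cup\beta)$ are all non-empty. A trace is \emph{uncrossed} if it crosses no trace. The set of uncrossed traces is denoted by $\Sigma$.
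\end{defi}

\begin{lemm}\label{le:separate}
For distinct $\omega,\omega'\in\Omega$ there is a member of $\Sigma$ that contains $\omega$ but not $\omega'$.
\end{lemm}

\begin{proof}
Let $A$ be a cut whose trace $\alpha$ contains $\omega$ but not $\omega'$. We may assume that $\alpha$ crosses the trace $\beta$ of a cut $B$, and that $\omega\in\beta$. Then $A\sm B$ and $B\sm A$ are cuts. By Lemma~\ref{le:pin} there are least members $A'\in[A\sm B,A]$ and $B'\in[B\sm A,B]$ in which $\omega$ lies. We have $A\sm B\subset A'\sm B'$ and $B\sm A\subset B'\sm A'$, so the traces of $A'$ and $B'$ cross. Replacing $A,B$ by $A',B'$, we may assume the following.
\begin{itemize}
\item[$(*)$] The only members of $[A\sm B,A]$ and $[B\sm A,B]$ in which $\omega$ lies are $A$ and $B$, respectively.
\end{itemize}

We show that the trace $\gamma=\alpha\cap\beta$ is uncrossed. Suppose it crosses the trace $\delta$ of a cut $D$, where $\omega\in\delta$. Choose $\sigma\in\gamma\sm\delta$ and put $E=(A\sm B)\cup D$. The following cannot both hold:
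\begin{itemize}
\item[(a)] $E$ is a cut with trace $(\alpha\sm\beta)\cup\delta$;
\item[(b)] $\alpha\cup\delta\neq\Omega$.
\end{itemize}
For then $E\cap A$ would be a member of $[A\sm B,A]$ in which $\omega$ lies and $\sigma$ does not, contrary to $(*)$.

If $\delta$ meets $\alpha\sm\beta$ then (a) holds by Lemma~\ref{le:corner}, since $\sigma$ is in neither set. Hence $\alpha\cup\delta\neq\Omega$ implies that $\delta$ misses $\alpha\sm\beta$, and so that $\beta\cup\delta\neq\Omega$. The same is true with $\alpha$ and $\beta$ exchanged. Since $\gamma\cup\delta\neq\Omega$, one of these two inequalities holds. So both hold, and $\delta$ misses both $\alpha\sm\beta$ and $\beta\sm\alpha$.

The non-empty set $\delta\sm\gamma$ is therefore disjoint from $\beta$. By Lemma~\ref{le:corner}, $B\sm D$ and $A\cup D$ are cuts. The profile $\omega$ lies only in the second, and the elements of $\beta\sm\alpha$ lie only in the first. So $(A\cup D)\sm(B\sm D)=E$ satisfies (a). Since (b) holds too, this is a contradiction.
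\end{proof}

\begin{lemm}\label{le:finite}
If $\alpha\subset\beta$ are traces, then only finitely many $\gamma\in\Sigma$ satisfy $\alpha\subset\gamma\subset\beta$.
\end{lemm}

\begin{proof}
By Lemma~\ref{le:corner} there are cuts $A\subset B$ with traces $\alpha,\beta$, and every trace between $\alpha$ and $\beta$ is the trace of a member of $[A,B]$. Two such traces either cross or are comparable. So if the lemma fails, there is a strictly monotone infinite sequence $(\gamma_n)$ of uncrossed ones.

Choose $\omega_n$ in the symmetric difference of $\gamma_n$ and $\gamma_{n+1}$, and let $x_n$ represent $\omega_n$ in $[A,B]$. Any two $\omega_n$ are separated by some $\gamma_i$, so no two $x_n$ are equivalent. By discreteness some $x_m$ and $x_n$ are incomparable. Say $\gamma_i$ contains $\omega_m$ but not $\omega_n$. The trace of $A\cup\dn x_n$ contains $\omega_n$ but not $\omega_m$. So it crosses $\gamma_i$, a contradiction.
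\end{proof}

For a trace $\alpha$, let $L_\alpha$ be the family of cuts with trace $\alpha$, and let $U_\alpha$ be their union. By Lemma~\ref{le:corner}, $L_\alpha$ is a lattice, and $\alpha\subset\beta$ implies $U_\alpha\subset U_\beta$.

\begin{lemm}\label{le:least}
If $|\alpha|\geq2$, then $L_\alpha$ has a least member. If $|\alpha^c|\geq2$, then $U_\alpha\in L_\alpha$.
\end{lemm}

\begin{proof}
The second statement follows from the first by complementation. Fix $C_0\in L_\alpha$, let $C$ range over the members of $L_\alpha$ contained in $C_0$, and let $K$ be their intersection. Then $K=\bigcap L_\alpha$ and $f(K)\leq\kappa$.

Let $D$ be a cut separating two elements of $\alpha$. Replacing $D$ by $D^c$ if necessary, we may assume that some element of $\alpha^c$ does not lie in $D$. Then every $D\cup C$ is a cut. Take $\omega\in\alpha$ not lying in $D$. An element representing $\omega$ in $[D,D\cup C_0]$ belongs to every $D\cup C$. So $\omega$ lies in their intersection $D\cup K$, and by (P2) it lies in $K$. Thus $K$ is a cut.

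If some element of $\alpha$ did not lie in $K$, its representative in $[K,C_0]$ would belong to every $C$ but not to $K$. This is impossible, so $K\in L_\alpha$.
\end{proof}

\section{Cuts and trees}\label{se:trees}

\begin{defi}\label{de:escape}
A non-empty downward directed family of cuts is \emph{escaping} if its intersection is not a cut. The intersection is then called its \emph{kernel}.
\end{defi}

A kernel has order at most $\kappa$ and is contained in a cut. Since it is not itself a cut, no element of $\Omega$ lies in it.

For a directed edge $e$ of a tree, let $\bar e$ be its reverse. An edge $e'\neq e$ is \emph{beyond} $e$ if some directed path without backtracking starts with $e$ and ends with $e'$.

\begin{defi}\label{de:tree}
A \emph{structure tree} for the $\Omega$-cut system is a tree $T$, with a cut $A_e$ for each directed edge $e$, such that the following hold.
\begin{itemize}
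\item[(T1)] The cuts $A_e$ and $A_{\bar e}$ are disjoint and have complementary traces.
\item[(T2)] If $e'$ is beyond $e$, then $A_{e'}\subset A_e$.
\item[(T3)] Any two elements of $\Omega$ are separated by some $A_e$.
\item[(T4)] The cuts along any ray of $T$ form an escaping family.
\item[(T5)] Every element of the \emph{middle} $M_e=V\sm(A_e\cup A_{\bar e})$ belongs to the kernel of an escaping family of cuts disjoint from $A_e$.
\end{itemize}
It is \emph{invariant} under a group $G$ acting on $V$ if $G$ acts on $T$ with $gA_e=A_{ge}$.
\end{defi}

Since $M_e=M_{\bar e}$, condition (T5) applies on both sides of $e$. By (T1) and (T2), two edges that point away from each other carry disjoint cuts.

\begin{prop}\label{pr:three}
If $|\Omega|\geq3$, there is a canonical structure tree.
\end{prop}

Here and below, \emph{canonical} means that the construction commutes with isomorphisms of the triple $(V,f,\Omega)$. The rest of this section is devoted to the proof.

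The family $\Sigma$ consists of non-empty proper subsets of $\Omega$ and is closed under complementation. No two members cross, and only finitely many lie between any two. By \cite[Theorem 2.1]{D79}, such a family is the set of directed edges of a tree $T_0$, in which reversal is complementation and $\beta$ is beyond $\alpha$ exactly when $\beta\subsetneq\alpha$. We have to choose compatible cuts for these traces.

For $x\in V$ let $R_x=\{\alpha\in\Sigma\mid x\in U_\alpha\}$. This set is closed upwards in $\Sigma$, and contains $\alpha$ or $\alpha^c$ for every $\alpha\in\Sigma$. Define the \emph{depth} $d_\alpha(x)$ as follows. It is $0$ if $\alpha\notin R_x$. It is $\infty$, a symbol larger than every ordinal, if $R_x$ contains an infinite strictly decreasing sequence starting at $\alpha$. Otherwise it is the ordinal defined recursively by
\[
d_\alpha(x)=\sup\{d_\beta(x)\mid\beta\in R_x,\ \beta\subsetneq\alpha\}+1 .
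\]
By induction, enlarging the set $\{\beta\in R_x\mid\beta\subset\alpha\}$ cannot decrease this depth. Put
\begin{align*}
A_\alpha^-&=\{x\mid d_\alpha(x)>d_{\alpha^c}(x)\},\\
A_\alpha^+&=\{x\mid d_\alpha(x)\geq d_{\alpha^c}(x)\text{ and }d_{\alpha^c}(x)<\infty\}.
\end{align*}
Then $A_\alpha^-\subset A_\alpha^+$. The sets $A_\alpha^+$ and $A_{\alpha^c}^-$ are disjoint, and $x$ is in neither exactly when $d_\alpha(x)=d_{\alpha^c}(x)=\infty$.

\begin{lemm}\label{le:mono}
If $\alpha\subsetneq\beta$ in $\Sigma$, then $A_\alpha^+\subset A_\beta^-$.
\end{lemm}

\begin{proof}
Let $x\in A_\alpha^+$. Then $d_\alpha(x)>0$, so either $d_\beta(x)>d_\alpha(x)$ or $d_\beta(x)=\infty$. On the other hand $d_{\beta^c}(x)\leq d_{\alpha^c}(x)$, which is at most $d_\alpha(x)$ and is not $\infty$.
\end{proof}

\begin{lemm}\label{le:inner}
If $\alpha\in\Sigma$ and $|\alpha|,|\alpha^c|\geq2$, then $A_\alpha^-$ and $A_\alpha^+$ belong to $L_\alpha$.
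\end{lemm}

\begin{proof}
By Lemma~\ref{le:least}, $L_\alpha=[K,U_\alpha]$ with $K=V\sm U_{\alpha^c}$. Both $A^-_\alpha$ and $A^+_\alpha$ lie between $K$ and $U_\alpha$.

Let $x\leq y$ in $U_\alpha\sm K$. Suppose that $\beta\subset\alpha$ and $y\in B\in L_\beta$. Then $B\cup K\in L_\alpha$ contains $y$. So it contains $x$, and $x\in B$. It follows that $d_\alpha(x)\geq d_\alpha(y)$. By complementation, $d_{\alpha^c}(x)\leq d_{\alpha^c}(y)$. So each of $A_\alpha^\pm$ contains $x$ if it contains $y$, and Lemma~\ref{le:interval} applies.
\end{proof}

\begin{lemm}\label{le:leaf}
If $\alpha=\{\omega\}\in\Sigma$, then $A_\alpha^+\in L_\alpha$, and $A_{\alpha^c}^-$ is its complement.
\end{lemm}

\begin{proof}
The depth $d_\alpha$ takes only the values $0$ and $1$, which gives the second statement. Let $\beta_j$ be the maximal members of $\Sigma$ properly contained in $\alpha^c$, indexed by a well-ordered set. They are pairwise disjoint. Put $U=U_\alpha$ and $U_j=U_{\beta_j}$. By Lemma~\ref{le:least} we have $U\in L_\alpha$ and $U_j\in L_{\beta_j}$. By definition,
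\[
A_\alpha^+=U\sm\bigcup_jU_j=U\sm\bigcup_jQ_j,\quad\text{where}\quad Q_j=(U\cap U_j)\sm\bigcup_{i<j}U_i .
\]

Let $I$ be a finite set of indices less than $j$. By Lemma~\ref{le:corner}, $B_I=U_j\sm\bigcup_{i\in I}U_i$ belongs to $L_{\beta_j}$, and so $U\sm B_I\in[U\sm U_j,U]\subset L_\alpha$. Taking the union over all $I$ gives $U\sm Q_j\in L_\alpha$. Hence $U\sm Q_J\in L_\alpha$ for every finite $J$.

Lemma~\ref{le:union} with $C=U^c$ shows that $A_\alpha^+$ has order at most $\kappa$ and that $\omega$ lies in it. Since it is contained in $U$, it belongs to $L_\alpha$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:three}]
Form $T$ from $T_0$ by subdividing every edge with $|\alpha|,|\alpha^c|\geq2$. The directed edge $\alpha$ becomes two consecutive edges, which we label $A_\alpha^+$ and $A_\alpha^-$ in this order. If $|\alpha|=1$, we label $\alpha$ with $A_\alpha^+$ and its reverse with $A_{\alpha^c}^-$.

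Lemmas~\ref{le:inner} and~\ref{le:leaf} give (T1), Lemma~\ref{le:mono} gives (T2), and Lemma~\ref{le:separate} gives (T3). By Lemma~\ref{le:finite}, a decreasing sequence of cuts with infinitely many distinct uncrossed traces is escaping. This gives (T4).

Finally, let $x\in M_e$, where $A_e$ has trace $\alpha$. Then $d_{\alpha^c}(x)=\infty$, so $R_x$ contains a sequence $\alpha^c\supsetneq\beta_1\supsetneq\beta_2\supsetneq\cdots$. The cuts $U_{\beta_n}\sm A_e$ decrease, contain $x$, and have traces $\beta_n$. This gives (T5).
\end{proof}

\section{Optimally nested cuts between two profiles}

Now let $\Omega=\{\omega,\omega'\}$. Let $L$ and $L'$ be the lattices of cuts in which $\omega$ and $\omega'$ lie. An automorphism may exchange $\omega$ and $\omega'$, so our construction must be symmetric in them.

If $L$ has a least or a greatest member, take the one or two cuts $A$ of this kind as the edges of a path, with $A_e=A$ and $A_{\bar e}=A^c$. This is a canonical structure tree. So assume that $L$ has neither.

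Let $F$ be the union of the kernels of the escaping families in $L$, and define $F'$ in the same way for $L'$. Note that $L$ and $L'$ are themselves escaping.

\begin{lemm}\label{le:F}
We have $f(F)<\kappa$, and neither profile lies in $F$. If $A\in L$, then $A\cup F$ and $A\sm F'$ belong to $L$.
\end{lemm}

\begin{proof}
In this proof all kernels come from $L$. Let $K$ be the kernel of a family $\cb$, which we may assume has a greatest member $B_0$. We first show that $f(K)<\kappa$.

If every set between $K$ and $B_0$ had order at least $\kappa$, the pair $(K,B_0)$ would be linked. A representative of $\omega$ in $[K,B_0]$ would then belong to every member of $\cb$ but not to $K$, which is absurd. So $f(C)<\kappa$ for some $C$ with $K\subset C\subset B_0$. For $B\in\cb$ we have $f(C\cup B)\geq\kappa$, since $(B,B_0)$ is linked. Hence $f(C\cap B)\leq f(C)$ by (F2), and $f(K)\leq f(C)<\kappa$ by (F3).

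If $K_1,K_2$ are the kernels of $\cb_1,\cb_2$, then $K_1\cup K_2$ is the intersection of the cuts $B_1\cup B_2$ with $B_i\in\cb_i$. By (P2) it is again a kernel. So $F$ is a directed union of kernels, and $f(F)<\kappa$. For $A\in L$ each $A\cap K$ is a kernel, so $f(A\cap F)<\kappa$ too.

If $\omega$ lay in $F$, then $A\cap F$ would separate $\omega$ from $\omega'$, although its order is less than $\kappa$. So $\omega$ does not lie in $F$. Since $f(F)<\kappa$, neither does $\omega'$.

Each $A\cup K$ has order at most $\kappa$ by (F3), and hence so does $A\cup F$. By (P1) and (P2), $A\cup F\in L$. Symmetrically $A^c\cup F'\in L'$, that is, $A\sm F'\in L$.
\end{proof}

For $x,y\in V$ put $x\leq y$ if every member of $L$ containing $y$ contains $x$. For $A\subset B$ in $L$ this restricts on $B\sm A$ to the preorder of $(A,B)$. So a down-set of $V$ that lies between two members of $L$ belongs to $L$. The set $F$ is a down-set and $F'$ is an up-set.

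Put $P=V\sm(F\cup F')$, and let $\cd$ be the family of non-empty proper down-sets of $P$. For $D\in\cd$ put $A_D=D\cup(F\sm F')$.

\begin{lemm}\label{le:P}
The set $P$ is non-empty and has no minimal or maximal elements. The family $\cd$ is a lattice of sets. If $D\in\cd$, then $A_D$ and $D\cup F$ belong to $L$.
\end{lemm}

\begin{proof}
Every $A\in L$ meets $P$, because $\omega$ lies in $A\sm F'$ but not in $F$. Symmetrically, every member of $L'$ meets $P$.

Let $x\in P$. Since $x\notin\bigcap L'$, some member of $L$ contains $x$. The family of all such members is not escaping, so its intersection $\dn x$ belongs to $L$. Choose $A\in L$ properly contained in $\dn x$. Then $x\notin A$, and any $y\in A\cap P$ satisfies $y<x$. Symmetrically, $\up x\in L'$ and $x$ is not maximal in $P$.

Let $D\in\cd$, and take $x\in D$ and $y\in P\sm D$. The sets $A_D$ and $D\cup F$ are down-sets of $V$ between $\dn x$ and $(\up y)^c$, so they belong to $L$. Thus $\cd=\{A\cap P\mid A\in L\}$, which is a lattice.
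\end{proof}

For the rest of this section $\dn$, $\up$ and $\ll$ refer to $P$. If $D_1\subset D_2$ in $\cd$, then Lemmas~\ref{le:skew} and~\ref{le:types} apply to $D_2\sm D_1=A_{D_2}\sm A_{D_1}$. Every finite subset of $P$ is contained in such a difference, because $\cd$ contains all the sets $\dn x$ and $P\sm\up x$.

\begin{lemm}\label{le:W}
For every $D\in\cd$ there are finite sets $W,W'\subset P$ with $D\subset\dn W$ and $P\sm D\subset\up W'$.
\end{lemm}

\begin{proof}
If $x\in D$, then $D\sm\up x\in\cd$. By discreteness $D\cap\up x$ has a maximal element. So every element of $D$ is below or equal to a maximal one.

Successively choose a maximal element $x_j$ of $D$ with $x_j\not<y_i$ for all $i<j$, and then some $y_j\in P$ with $x_j<y_j$. The $x_j$ are pairwise incomparable, so by Lemma~\ref{le:skew}(i) the process stops. Let $W$ consist of the $y_j$. The set $W'$ is found symmetrically.
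\end{proof}

Let $\cg\subset\cd$ consist of the sets
\[
D_z=\{x\in P\mid x\ll z\}\quad\text{and}\quad D^x=P\sm\{z\in P\mid x\ll z\}\qquad(x,z\in P).
\]
Let $\ch$ be the sublattice of $\cd$ that they generate. Exchanging $\omega$ and $\omega'$ replaces the members of $\cg$, and of $\ch$, by their complements in $P$.

\begin{lemm}\label{le:H}
For $u,v\in P$, only finitely many members of $\ch$ contain $u$ but not $v$. Each member of $\ch$ is comparable with all but finitely many members of $\ch$.
\end{lemm}

\begin{proof}
Put $C_1=\dn u$ and $C_2=P\sm\up v$. The down-sets containing $u$ but not $v$ are those between $C_1$ and $C_2$, and we may assume that $C_1\subset C_2$.

We first prove the first statement for $\cg$. Let $C_3=\{z\in P\mid D_z\subset C_2\}$. This is a down-set containing $C_2$. It omits every $z$ with $v\ll z$, so $C_3\in\cd$. Suppose $C_1\subset D_z\subset C_2$. If $z\in C_1$, then $D_z=C_1$. Otherwise $z\in C_3\sm C_1$, and $D_z\sm C_1$ is one of the finitely many sets given by Lemma~\ref{le:types} for $C_3\sm C_1$. The sets $D^x$ are treated symmetrically.

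Now take finite $W,W'$ with $C_2\subset\dn W$ and $P\sm C_1\subset\up W'$. If $E\in\cg$ satisfies neither $E\subset C_1$ nor $E\supset C_2$, then it contains an element of $W'$ and omits an element of $W$. So there are finitely many such $E$. The lattice homomorphism $E\mapsto(E\cup C_1)\cap C_2$ therefore takes finitely many values on $\cg$, and hence on $\ch$. It fixes the sets between $C_1$ and $C_2$, so the first statement follows.

For the second statement, let $W,W'$ be as in Lemma~\ref{le:W} for $D\in\ch$. A down-set incomparable with $D$ contains an element of $W'$ and omits an element of $W$.
\end{proof}

\begin{prop}\label{pr:two}
If $|\Omega|=2$, there is a canonical structure tree.
\end{prop}

\begin{proof}
For $D\in\ch$ let $\mu(D)$ be the number of members of $\ch$ incomparable with $D$. Let $\cn$ be the set of members with least $\mu$. We follow \cite[Lemma 5.1]{DK}.

Suppose $C,D\in\ch$ are incomparable. A set comparable with one of them is comparable with at least one of $C\cap D$ and $C\cup D$. A set comparable with both is contained in both or contains both, and so is comparable with both $C\cap D$ and $C\cup D$. Taking into account $C$ and $D$ themselves, we obtain
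\[
\mu(C\cap D)+\mu(C\cup D)+2\leq\mu(C)+\mu(D).
\]
So $\cn$ is a chain. By Lemma~\ref{le:H} its intervals are finite, and so it is the edge set of a finite or infinite path $T$.

Let $e$ be the edge $D$, directed towards the smaller members of $\cn$. Put $A_e=A_D$ and $A_{\bar e}=(D\cup F)^c=(P\sm D)\cup(F'\sm F)$. This is symmetric in $\omega$ and $\omega'$, and (T1)--(T3) hold by Lemma~\ref{le:P}.

By Lemma~\ref{le:H} an infinite strictly decreasing sequence in $\cn$ has empty intersection. The corresponding cuts intersect in a subset of $F$, which is not a cut by Lemma~\ref{le:F}. The middle of every edge is $F\cap F'$. If $x\in F$, then the members of $L$ that contain $x$ and are contained in $D\cup F$ form an escaping family. Together with the symmetric statements, these facts give (T4) and (T5).
\end{proof}

\section{Structure trees and blocks}

Propositions~\ref{pr:three} and~\ref{pr:two} together give the main theorem.

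\begin{theo}\label{th:main}
Let $f$ be a discrete connectivity function on a set $V$. Every $\Omega$-cut system has a canonical structure tree. In particular, this tree is invariant under every group that acts on $V$ preserving $f$ and $\Omega$.
\end{theo}

\begin{exam}\label{ex:middle}
Middles cannot be avoided. Take the graph of \cite[Example 6.4]{DK}, which consists of a double ray, a vertex $o$ joined to all its vertices, and a pendant edge $x$ at $o$. Use the function of Example~\ref{ex:vertex}, with $\Omega$ given by the two ends. Suppose that $x\in A_e$ in an invariant structure tree. Choose a reflection $g$ for which $A_{\bar e}$ and $gA_{\bar e}$ share an edge of the double ray. Then $e$ and $ge$ do not point towards each other. Their traces are disjoint, so they point away from each other. But $x$ belongs to both $A_e$ and $A_{ge}$, a contradiction.
\end{exam}

\begin{exam}\label{ex:free}
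Principality cannot be dropped. Let $V$ be countably infinite, and let $f=1$ on all non-empty proper subsets. This function is discrete. Let $\Omega$ consist of the free ultrafilters. The trace of any cut crosses the trace of one of its images under the symmetric group of $V$, so there is no invariant structure tree.
\end{exam}

We now turn to higher orders. Let $\Pi$ be a set of at least two principal profiles, of any levels, any two of which are separated by some set. Let $k(\omega,\omega')$ be the least order of a set separating $\omega$ and $\omega'$, and let $\kappa$ be the least of these numbers. Restricting the profiles to sets of order at most $\kappa$ gives a set $\Omega$ as in Definition~\ref{de:cut}. Let $T$ be its canonical structure tree. It separates exactly the pairs with $k(\omega,\omega')=\kappa$.

A profile $\omega\in\Pi$ directs every edge of $T$, by choosing the direction $e$ for which it lies in $A_e$. At most one chosen edge leaves any vertex. So the chosen edges all point to one vertex or to one end of $T$, and we say that $\omega$ \emph{belongs to} this vertex or end.

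\begin{lemm}\label{le:end}
At most one element of $\Pi$ belongs to each end of $T$.
\end{lemm}

\begin{proof}
Suppose that $\omega\neq\omega'$ both lie in all the cuts $C_1\supset C_2\supset\cdots$ along a ray. By (T4), neither lies in $K=\bigcap C_n$. Let $D$ separate them, with $f(D)=k=k(\omega,\omega')>\kappa$. Then $f(D\cup K)\geq k$, since otherwise $D\cup K$ would separate them. By (F3), $f(D\cup C_n)\geq k$ for some $n$, and by (F2), $f(D\cap C_n)\leq\kappa$. But then $D\cap C_n$ separates $\omega$ and $\omega'$, a contradiction.
\end{proof}

\begin{defi}\label{de:block}
The \emph{block} $V_t$ at a vertex $t$ of $T$ is the partition of $V$ into the sets $A_e$, for $e$ leaving $t$, and singletons. We identify subsets of $V_t$ with unions of parts. Then $f$ restricts to a connectivity function $f_t$ on $V_t$. The elements of $\Pi$ that belong to $t$ restrict to a set $\Pi_t$ of principal profiles of $f_t$.
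\end{defi}

\begin{lemm}\label{le:round}
Let $D\subset V$ have finite order. There is a union $\tilde D$ of parts of $V_t$ with $f(\tilde D)\leq f(D)$ that contains every part contained in $D$ and no part disjoint from $D$. A profile belonging to $t$, of level at least $f(D)$, lies in $\tilde D$ if and only if it lies in $D$.
\end{lemm}

\begin{proof}
Let $A=A_e$ be a part that meets both $D$ and $D^c$. One of $A\cap D$ and $A\sm D$ has order at least $\kappa$. For otherwise, by (P2), one of them would separate two elements of $\Omega$. If $f(A\cap D)\geq\kappa$, then $f(D\cup A)\leq f(D)$ by (F2). If $f(A\sm D)\geq\kappa$, then $f(D\sm A)\leq f(D)$ by (\ref{eq:posi}).

These conditions depend only on $A\cap D$, so they are unaffected by changes in other parts. First add to $D$ all the parts of the first kind, and then remove all the other parts that $D$ splits. By induction on finite sets of parts and by (F3), neither step increases the order.

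A profile belonging to $t$ lies in none of these parts. By (P1) and (P2), finitely many changes do not alter the side in which it lies. Lemma~\ref{le:union} extends this to the whole of the first step and, on passing to complements, to the whole of the second.
\end{proof}

\begin{theo}\label{th:all}
Each $f_t$ is discrete, and $k(\omega,\omega')$ is the same for $f_t$ as for $f$ whenever $\omega$ and $\omega'$ belong to $t$. So the construction can be repeated, canonically, in every block with $|\Pi_t|\geq2$. Any two profiles $\omega,\omega'\in\Pi$ are separated by a cut of order $k(\omega,\omega')$ in a tree constructed in the first $k(\omega,\omega')-\kappa+1$ rounds.
\end{theo}

\begin{proof}
The statement about $k(\omega,\omega')$ follows from Lemma~\ref{le:round}. The same lemma shows that a linked pair $(A,B)$ for $f_t$ is linked for $f$.

Suppose that $P_1<P_2<\cdots$ are parts, in the preorder of $(A,B)$ for $f_t$. In the preorder for $f$ there are $x_n\in P_{2n-1}$ and $y_n\in P_{2n}$ with $x_n\leq y_n$. For otherwise Lemma~\ref{le:round}, applied to $A\cup\dn P_{2n}$, would give a union of parts in $[A,B]$ containing $P_{2n}$ but not $P_{2n-1}$. If $i<j$, then some union of parts in $[A,B]$ contains $P_i$ but not $P_j$. Hence $x_n<y_n$, and $x_n\not<y_m$ for $m<n$. This contradicts Lemma~\ref{le:skew}(ii), so $f_t$ is discrete.

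By Lemma~\ref{le:end}, two profiles that are not separated by $T$ belong to the same vertex $t$. The least order separating two elements of $\Pi_t$ exceeds $\kappa$. The last statement follows by induction.
\end{proof}

\section{Applications}\label{se:app}

\subsection{Vertex cuts}\label{se:vertex}

\begin{prop}
The function $f(A)=|\partial A|$ of Example~\ref{ex:vertex} is discrete.
\end{prop}

\begin{proof}
Suppose $x_1<x_2<\cdots$ for a linked pair $(A,B)$ of order $k$. Put $A_n=A\cup\dn x_n$ and $S=\partial(\bigcup A_n)$. Then $|S|=k$. For large $n$ we have $S\subset\partial A_n$, and so $\partial A_n=S$. For large $n$ the set $C=A_{n-1}\cup(A_{n+1}\sm A_n)$ therefore has $\partial C\subset S$, and belongs to $[A,B]$. It contains $x_{n+1}$ but not $x_n$, a contradiction.
\end{proof}

Let us recover \cite[Theorem 8.6]{DK}. Let $X$ be a connected graph. A set of more than $\kappa$ vertices is \emph{$\kappa$-inseparable} if no two of them are separated by removing at most $\kappa$ other vertices. Let $\Omega_X$ be the set of ends, or of $\kappa$-inseparable sets, or of both, where $\kappa$ is the least number of vertices separating two elements of $\Omega_X$. If $|S|\leq\kappa$, each element of $\Omega_X$ determines a component of $X-S$. The \emph{thin cuts} of \cite{DK} are these components, for those $S$ that separate two elements of $\Omega_X$. Each of them has neighbourhood $NC=S$.

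Let $V$ consist of the edges of $X$ and the inseparable sets in $\Omega_X$. An inseparable set gives a principal profile because it is an element of $V$. An end gives the profile that lies in $A$ when the edges of its rays are eventually in $A$.

The profile of an end is principal. Suppose all unions of parts of a partition have order at most $j$, and let $S$ be the union of the boundaries of the parts. Each vertex of $S$ is in the boundary of a random union of parts with probability at least $1/2$, so $|S|\leq2j$. All edges of the component of $X-S$ determined by the end are in one part.

If $A$ has order at most $\kappa$ and separates two of these profiles, then $\partial A$ separates the corresponding elements of $\Omega_X$. Conversely, if $C$ is a thin cut, then the members of $V$ that meet $C$ form a set $A$ with $\partial A\subset NC$ separating the same pairs. So the profiles, restricted to level $\kappa$, define a cut system. Let $T$ be its canonical structure tree.

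\begin{coro}
The thin cuts $C$ with $NC=\partial A_e$ for some edge $e$ of $T$ form a canonical family that is nested in the sense of \cite{DK}. It separates every pair in $\Omega_X$ that is separated by a thin cut.
\end{coro}

\begin{proof}
Only nestedness needs proof. We first show that $\partial A_e=\partial A_{\bar e}$. Since both sets have $\kappa$ elements, it suffices to show that each $v\in\partial A_e$ belongs to a member of $A_{\bar e}$. We may assume that $v$ belongs to a member of $M_e$. By (T5) this member is in the kernel $K$ of an escaping family $\cb$ of cuts disjoint from $A_e$. So $v\in\partial B$ for every $B\in\cb$.

For sufficiently small $B\in\cb$ we have $\partial K\subset\partial B$, and so $B'=B\sm K$ satisfies $\partial B'\subset\partial B$. By (P2), $B'$ is a cut with the same trace as $B$. Hence $\partial B'=\partial B$. The sets $B'$ have empty intersection. So for small $B$, every vertex of $\partial A_{\bar e}$ belongs to a member of $V\sm B'$, and then $\partial(A_{\bar e}\cap B')\subset\partial B'$. By Lemma~\ref{le:corner}, $A_{\bar e}\cap B'$ is a cut, so this inclusion is an equality. Thus $v$ belongs to a member of $A_{\bar e}$.

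Now let $NC=\partial A_e$ and $ND=\partial A_{e'}$. By what we have shown, we may direct the edges so that $A_{e'}\subset A_e$. Let $D_1$ be the component of $X-ND$ determined by an element of $\Omega_X$ lying in $A_{e'}$. All members of $V$ that meet $D_1$ are in $A_e$, so $D_1$ avoids $NC$. As $ND_1=ND$, the set $ND$ meets at most one component of $X-NC$. So one of $C\cap ND$ and $ND\sm(C\cup NC)$ is empty. Thin cuts with this property are nested, by \cite[Lemma 3.7]{DK}.
\end{proof}

\subsection{Infinite matroids}

The next lemma is used for both matroids and cut-rank.

\begin{lemm}\label{le:arcs}
Let $(A,B)$ be a linked pair with an infinite sequence $x_1<x_2<\cdots$. Suppose there is a digraph on $B\sm A$ such that $A\cup Y\in[A,B]$ if and only if no arc leaves $Y$. Then there are arcs $u_n\to v_n$ with $v_1<u_1<v_2<u_2<\cdots$.
\end{lemm}

\begin{proof}
We have $x\leq y$ if and only if there is a directed path from $y$ to $x$. A path from $x_{2n}$ to $x_{2n-1}$ contains an arc $u_n\to v_n$ with $v_n<u_n$.
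\end{proof}

We use the basic theory of infinite matroids from \cite{BDKPW,BW}: minors, fundamental circuits and cocircuits, and the fact that a circuit and a cocircuit never meet in exactly one element. The \emph{nullity} of a set is the number of its elements outside a maximal independent subset. A finite nullity increases by one if we add an element in the span of the set, and is unchanged if we add any other element.

\begin{theo}\label{th:matroid}
The connectivity function of every matroid is discrete. Hence Theorems~\ref{th:main} and~\ref{th:all} hold for all matroids.
\end{theo}

\begin{proof}
Let $(A,B)$ be linked of order $k$ in a matroid $M$, and put $Z=B\sm A$. Let $H$ and $H'$ be bases of $M|A$ and $M|B^c$. Put $M_1=(M/A)|Z$ and $M_2=(M/B^c)|Z$. For $J\subset Z$ let $\nu(J)$ be the nullity of $H\cup J\cup H'$.

Suppose that $Y\subset Z$, that $J\cap Y$ is independent in $M_1$, and that $J\sm Y$ is independent in $M_2$. Extending $H\cup(J\cap Y)$ and $H'\cup(J\sm Y)$ to bases of the two sides shows that
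\begin{equation}\label{eq:nu}
\nu(J)\leq f(A\cup Y).
\end{equation}
Equality holds if $J\cap Y$ spans $Y$ in $M_1$ and $J\sm Y$ spans $Z\sm Y$ in $M_2$. If $H\cup J\cup H'$ spans $M$ and $\nu(J)$ is finite, equality holds only then. Taking $Y=Z$ or $Y=\emptyset$ gives
\begin{equation}\label{eq:k}
\nu(J)\leq k\quad\text{whenever $J$ is independent in $M_1$ or in $M_2$.}
\end{equation}

\emph{Step 1. A common base.} This is the augmenting path argument of matroid intersection \cite[Chapter 41]{Sch}. Choose $I$ independent in both $M_1$ and $M_2$ with $\nu(I)$ maximal. By adding a base of $M/(H\cup I\cup H')$ we may assume that $H\cup I\cup H'$ spans $M$.

For $i\in I$ and $z\in Z\sm I$, draw an arc $z\to i$ if $I\cup\{z\}$ contains a circuit of $M_1$ through $i$. Draw an arc $i\to z$ if it contains a circuit of $M_2$ through $i$. Let $S_j$ be the set of elements not spanned by $I$ in $M_j$.

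Suppose there is a directed path from $S_2$ to $S_1$, and take a shortest one. Its symmetric difference with $I$ is independent in both matroids. Indeed, the usual lemma for finite matroids applies after contracting the rest of $I$ and restricting to the path. This exchange adds one more element than it removes, so it increases $\nu$. Hence there is no such path.

Let $Y$ be the set of elements that can be reached from $S_2$. Then $I\cap Y$ spans $Y$ in $M_1$ and $I\sm Y$ spans $Z\sm Y$ in $M_2$. So $\nu(I)=f(A\cup Y)\geq k$, and $\nu(I)=k$ by (\ref{eq:k}).

The condition for equality in (\ref{eq:nu}), with $Y=Z$ and $Y=\emptyset$, now shows that $I$ is a base of both $M_1$ and $M_2$. For general $Y$ it shows that $A\cup Y\in[A,B]$ if and only if no arc leaves $Y$. In particular, there is no arc $x\to y$ with $x<y$.

\emph{Step 2. An alternating sequence.} Suppose that $Z$ contains an infinite strictly increasing sequence. Take arcs $u_n\to v_n$ as in Lemma~\ref{le:arcs}. We may assume that all the $v_n$ are in $I$ or that all the $u_n$ are in $I$.

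We claim that any set $N$ of $k+1$ indices contains $m<n$ with $v_n\to u_m$. Otherwise there is no arc $v_n\to u_m$ with $m,n\in N$ at all. Let $J$ be the symmetric difference of $I$ and $\{u_n,v_n\mid n\in N\}$. Suppose first that the $v_n$ are in $I$. The arcs $u_m\to v_n$ with $m,n\in N$ form a finite triangular pattern with full diagonal, so $J$ is independent in $M_1$. In $M_2$, each $u_m$ with $m\in N$ is spanned by $I\cap J$. So $\nu(J)\geq k+1$, contrary to (\ref{eq:k}). If the $u_n$ are in $I$, the same argument applies with $M_1$ and $M_2$ exchanged.

By Ramsey's theorem we can pass to a subsequence in which $v_{n+1}\to u_n$ for all $n$. Dropping the first term if necessary, we obtain
\[
i_1<z_1<i_2<z_2<\cdots\quad\text{with}\quad i_n\in I,\quad z_n\to i_n,\quad i_{n+1}\to z_n .
\]

\emph{Step 3. An infinite exchange.} Put $J=(I\sm\{i_1,i_2,\dots\})\cup\{z_1,z_2,\dots\}$. In $M_1$, the fundamental circuit of $z_n$ contains $i_n$ and no $i_m$ with $m>n$. By induction $J$ spans every $i_n$, and so it spans $M_1$. Thus $H\cup J$ contains a base of $M|B$. The union of this base with $H'$ spans $M$ and has nullity $k$. It follows that $\nu(J\cup\{i_1\})\geq k+1$.

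By (\ref{eq:k}), $J\cup\{i_1\}$ contains a circuit $O$ of $M_2$. As $I$ is independent, $O$ contains some $z_n$, and we take $n$ least. The fundamental cocircuit of $i_{n+1}$ with respect to $I$ in $M_2$ consists of $i_{n+1}$ and the elements $z$ with $i_{n+1}\to z$. It contains $z_n$, and no $z_m$ with $m>n$. So it meets $O$ in exactly one element, which is impossible.
\end{proof}

Suppose that $M$ is connected and that $\Omega$ consists of the profiles of its elements, so that $\kappa=1$. The uncrossed traces are then the good $2$-separations of \cite{ADP}, together with the singletons and their complements. So $T_0$ is the tree of \cite{ADP} with a leaf attached for each element.

\subsection{Cuts of finite rank}

An \emph{infinite half-graph} in a graph consists of distinct vertices $a_n,b_n$ $(n\geq1)$ such that, for $m\neq n$, the vertices $a_m$ and $b_n$ are adjacent if and only if $m<n$.

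\begin{theo}\label{th:rank}
If a graph has no infinite half-graph, then its cut-rank is discrete.
\end{theo}

\begin{proof}
Let $a$ be the adjacency matrix over $\mathbb F_2$. Suppose that $x_1<x_2<\cdots$ for a linked pair $(A,B)$ of order $k$. We may assume that $B=\bigcup_n(A\cup\dn x_n)$. Choose $k$-element sets $R\subset B$ and $S\subset B^c$ such that the submatrix $a(R,S)$ is invertible. Replacing $A$ by some $A\cup\dn x_n$ and dropping the first terms of the sequence, we may assume that $R\subset A$.

For $x,y\notin R\cup S$ put
\[
s(x,y)=a(x,y)+a(x,S)\,a(R,S)^{-1}a(R,y).
\]
This is a Schur complement. So if $A\subset C\subset B$, then $f(C)=k$ if and only if $s$ vanishes on $(C\sm R)\times(C^c\sm S)$. This condition holds for $C=A$ and $C=B$. Hence Lemma~\ref{le:arcs} applies to the digraph on $B\sm A$ in which $x\to y$ when $s(x,y)=1$. Take arcs $u_n\to v_n$ as in that lemma.

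We may assume that all the $u_n$ have the same neighbours in $R\cup S$, and likewise all the $v_n$. Then there are constants $c,c'$ with
\[
s(u_m,v_n)=a(u_m,v_n)+c\quad\text{and}\quad s(v_n,u_m)=a(u_m,v_n)+c' .
\]
There is no arc $x\to y$ with $x<y$. So $a(u_m,v_n)=c$ for $m<n$, and $a(u_m,v_n)=c'$ for $m\geq n$. Since $s(u_n,v_n)=1$, we have $c\neq c'$. Thus the $u_n$ and $v_n$ form an infinite half-graph.
\end{proof}

\begin{theo}\label{th:sharp}
Let $\mathcal K$ be the class of all graphs, finite or infinite, with no induced subgraph in a given set of finite graphs. The following are equivalent.
\begin{enumerate}
\item[(i)] No graph in $\mathcal K$ has an infinite half-graph.
\item[(ii)] For every graph in $\mathcal K$ and every group $G$ of its automorphisms, every cut system for cut-rank with $G$-invariant $\Omega$ has a $G$-invariant structure tree.
\end{enumerate}
\end{theo}

\begin{proof}
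Theorems~\ref{th:main} and~\ref{th:rank} show that (i) implies (ii). Suppose (i) fails. By Ramsey's theorem there is an infinite half-graph in which adjacency is constant on the pairs $a_ma_n$, on the pairs $b_mb_n$, and on the pairs $a_nb_n$. Let $X$ be the graph with the same pattern on vertices $a_q,b_q$ $(q\in\Q)$. It has the same finite induced subgraphs, so $X\in\mathcal K$. The group $G$ of order-preserving permutations of $\Q$ acts on $X$.

Suppose a set contains $a_q$ for arbitrarily large $q$ and omits $b_q$ for arbitrarily large $q$. Interleaving these indices gives arbitrarily large invertible triangular submatrices, so the set has infinite rank. Applying this to a set and to its complement, we see that a set of finite rank contains all or none of the vertices of sufficiently large index. This defines a profile $\omega$.

The profile $\omega$ is principal. For if every part of a partition has indices bounded above, then some union of parts both contains and omits vertices of arbitrarily large index. In the same way we get a principal profile $\omega'$ at $-\infty$. The two are separated by the set of vertices of positive index, which has rank at most $2$. So they define a $G$-invariant cut system.

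Suppose it has a $G$-invariant structure tree, and take $e$ such that $\omega$ lies in $A_e$. There are $r<s$ such that $A_e$ contains all vertices of index above $s$ and none of index below $r$. Choose $g_1,g_2,\dots,g_\infty\in G$ such that the intervals $g_n[r,s]$ are disjoint and occur in this order. Then
\[
A_{g_1e}\supsetneq A_{g_2e}\supsetneq\cdots\supsetneq A_{g_\infty e}.
\]
These cuts have the same trace, so no two of the edges point towards or away from each other. By (T2), the infinitely many edges $g_ne$ all lie on the path from $g_1e$ to $g_\infty e$. This is impossible.
\end{proof}

\subsection{Splittings of groups}

As in \cite[Section 9.2]{DK}, invariant trees give theorems of Stallings type. A group \emph{splits} over a subgroup if it is an HNN-extension or a non-trivial amalgamated product over that subgroup.

\begin{coro}
Let $G$ act primitively, by automorphisms, on the ground set of a matroid or on the vertex set of a graph with no infinite half-graph. Let $f$ be the connectivity function of the matroid or the cut-rank of the graph. Suppose that some set separates two principal profiles, neither of which lies in a singleton. Then $G$ splits over a subgroup that stabilises a non-empty proper subset of finite order.
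\end{coro}

\begin{proof}
Let $\kappa$ be the least order of a set separating two members of the $G$-orbits of these profiles. Let $\Omega$ consist of the restrictions of these members to level $\kappa$, and take its canonical structure tree. Subdivide each edge, giving both halves the old labels, so that $G$ acts without inversions.

Fix an edge $e$ and contract all edges outside its orbit. By Bass--Serre theory \cite{Ser}, either $G$ splits over the stabiliser of $e$, which stabilises $A_e$, or $G$ fixes an endpoint of $e$ in the contracted tree. In the second case direct $e$ away from that endpoint. Distinct translates of $e$ point away from each other, so the translates of $A_e$ are equal or disjoint. Since $A_e$ is a proper subset with at least two elements, this contradicts primitivity.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADP} E. Aigner-Horev, R. Diestel and L. Postle, The structure of 2-separations of infinite matroids, \emph{J. Combin. Theory Ser. B} 116 (2016), 25--56.

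\bibitem{BDKPW} H. Bruhn, R. Diestel, M. Kriesell, R. Pendavingh and P. Wollan, Axioms for infinite matroids, \emph{Adv. Math.} 239 (2013), 18--46.

\bibitem{BW} H. Bruhn and P. Wollan, Finite connectivity in infinite matroids, \emph{European J. Combin.} 33 (2012), 1900--1912.

\bibitem{CDHS} J. Carmesin, R. Diestel, F. Hundertmark and M. Stein, Connectivity and tree structure in finite graphs, \emph{Combinatorica} 34 (2014), 11--46.

\bibitem{CHM} J. Carmesin, M. Hamann and B. Miraftab, Canonical trees of tree-decompositions, \emph{J. Combin. Theory Ser. B} 152 (2022), 1--26.

\bibitem{CE} W. H. Cunningham and J. Edmonds, A combinatorial decomposition theory, \emph{Canad. J. Math.} 32 (1980), 734--765.

\bibitem{DHL} R. Diestel, F. Hundertmark and S. Lemanczyk, Profiles of separations: in graphs, matroids, and beyond, \emph{Combinatorica} 39 (2019), 37--75.

\bibitem{D79} M. J. Dunwoody, Accessibility and groups of cohomological dimension one, \emph{Proc. London Math. Soc.} (3) 38 (1979), 193--215.

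\bibitem{DK} M. J. Dunwoody and B. Kr\"on, Vertex cuts, \emph{J. Graph Theory} 80 (2015), 136--171; arXiv:0905.0064.

\bibitem{EKT} C. Elbracht, J. Kneip and M. Teegen, Trees of tangles in infinite separation systems, arXiv:2005.12122.

\bibitem{Elm} A.-K. Elm, Pseudoflowers in infinite connectivity systems, arXiv:2302.01852.

\bibitem{EH} A.-K. Elm and H. Heine, Limit-closed profiles, arXiv:2309.06954.

\bibitem{EP} A. Evangelidou and P. Papasoglu, A cactus theorem for end cuts, \emph{Internat. J. Algebra Comput.} 24 (2014), 95--112.

\bibitem{Mar} G. Markowsky, Chain-complete posets and directed sets with applications, \emph{Algebra Universalis} 6 (1976), 53--68.

\bibitem{OSey} S. Oum and P. Seymour, Approximating clique-width and branch-width, \emph{J. Combin. Theory Ser. B} 96 (2006), 514--528.

\bibitem{OS} S. Oum and M. Soko\l owski, Polynomial-size encoding of all cuts of small value in integer-valued symmetric submodular functions, arXiv:2603.10710.

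\bibitem{PZ} K.-P. Podewski and M. Ziegler, Stable graphs, \emph{Fund. Math.} 100 (1978), 101--107.

\bibitem{Sch} A. Schrijver, \emph{Combinatorial Optimization: Polyhedra and Efficiency}, Springer, 2003.

\bibitem{Ser} J.-P. Serre, \emph{Trees}, Springer, 1980.

\end{thebibliography}

\end{document}
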